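\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calO}{\mathcal O}

\title{Sharp Bounds for Graph Labellings with Distinct Sums and Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labellings of graphs with distinct edge differences go back to Rosa and Golomb. For a graph $G$, let $D(G)$ be the least $N$ for which the vertices can be given distinct labels from $\{1,\dots,N\}$ so that the absolute differences along the edges are distinct, and define $S(G)$ in the same way with sums. In 2005, Bollob\'as and Pikhurko estimated the largest values of these parameters over graphs with $n$ vertices and $m$ edges, leaving a gap of order $(\log n)^{2/3}$. We close this gap by proving that every such graph has a labelling with distinct sums and distinct differences whose largest label is $O(n+m^{4/3}/(\log m)^{2/3})$. It follows that both extremal functions have order $\min\{n^2,\,n+m^{4/3}/(\log m)^{2/3}\}$ for all $2\le m\le\binom n2$.
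\end{abstract}

\section{Introduction}\label{sec:intro}

A set of integers is a Sidon set if the differences between its distinct elements are pairwise distinct. The results of Erd\H os and Tur\'an~\cite{ET} and Singer~\cite{Singer} show that the least $N$ for which $[N]=\{1,\dots,N\}$ contains a Sidon set of size $n$ is $(1+o(1))n^2$.

Rosa~\cite{Rosa} and Golomb~\cite{Golomb} considered the version in which only the differences along the edges of a given graph must be distinct. A \emph{labelling} of a graph $G$ is an injection $\lambda$ from $V(G)$ to the positive integers. Let $D(G)$ be the least $N$ for which there is a labelling with values in $[N]$ such that the numbers $|\lambda(u)-\lambda(v)|$, $uv\in E(G)$, are distinct. Define $S(G)$ likewise, using the sums $\lambda(u)+\lambda(v)$. Thus $D(K_n)=(1+o(1))n^2$, and a graph with $m$ edges is graceful exactly when $D(G)=m+1$. Wood~\cite{Wood} studied the sum version in connection with edge-magic injections.

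Bollob\'as and Pikhurko~\cite{BP} investigated the maxima $D(n,m)$ and $S(n,m)$ of these parameters over graphs with $n$ vertices and $m$ edges. They showed that $D(n,m)=(1+o(1))n^2$ as soon as $m/\sqrt{n^3\log n}\to\infty$, so that rather sparse graphs can be as hard to label as $K_n$. For $m=O(\sqrt{n^3\log n})$ their bounds are
\begin{equation}\label{eq:BP}
\Omega\left(n+\frac{m^{4/3}}{(\log n)^{2/3}}\right)\le D(n,m)\le O\bigl(n+m^{4/3}\bigr),
\end{equation}
and they obtained analogous bounds for $S(n,m)$. Their work leaves the following problem, which to our knowledge has remained open.

\begin{problem}\label{prob}
Determine the orders of magnitude of $D(n,m)$ and $S(n,m)$.
\end{problem}

We solve Problem~\ref{prob} by showing that the lower bound in~\eqref{eq:BP} has the correct order. Moreover, one labelling serves for both sums and differences. All logarithms are natural.

\begin{theorem}\label{thm:upper}
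There is an absolute constant $C$ such that every graph with $n$ vertices and $m\ge2$ edges has a labelling with distinct edge sums, distinct edge differences and largest label at most
\[
\max\left\{n,\ \frac{Cm^{4/3}}{(\log m)^{2/3}}\right\}.
\]
\end{theorem}

The matching lower bound is due to Bollob\'as and Pikhurko. We state it for the whole range of parameters and include a short proof for completeness.

\begin{theorem}[\textbf{Bollob\'as--Pikhurko}~\cite{BP}]\label{thm:lower}
Whenever $2\le m\le\binom n2$, some graph $G_*$ with $n$ vertices and $m$ edges satisfies
\[
\min\{D(G_*),S(G_*)\}=\Omega\left(\min\left\{n^2,\ n+\frac{m^{4/3}}{(\log m)^{2/3}}\right\}\right).
\]
\end{theorem}

The upper bound in~\eqref{eq:BP} is obtained by giving the vertices of degree greater than $d$ labels from a Sidon set and labelling the others greedily. The two parts need ranges of order $(m/d)^2$ and $dm$. We reduce the second quantity to $dm/\log m$. The difficulty is that the labels in the Sidon set are already fixed, and additive relations among them make the remaining constraints dependent. We control these relations by a random choice followed by a deletion step. The Lov\'asz local lemma then places each remaining label in a short interval, so that the constraints which can still fail form a hypergraph with no cycle of length two or three. Finally, a counting argument selects the labels inside these intervals.

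The combination of a cleaned random core for the vertices of large degree with the local lemma for the other vertices was used by Yang~\cite{Yang} for edge mappings. Logarithmic gains from the absence of short cycles go back to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. For random sparsification as a way to remove short cycles in colouring and matching problems, see Frieze and Mubayi~\cite{FM} and Delcourt and Postle~\cite{DP}.

Section~\ref{sec:aux} contains three lemmas. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. In Section~\ref{sec:lower} we prove Theorem~\ref{thm:lower} and state the solution of Problem~\ref{prob}.

\section{Auxiliary Lemmas}\label{sec:aux}

We need a Sidon set with an additional property, a form of the local lemma, and a result on sparse systems of linear constraints. The first is a variant of the construction in~\cite{ET}.

\begin{lemma}\label{lem:sidon}
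For every prime $p\ge7$ there is a Sidon set $Q\subseteq[13p^2]$ of size $p$ with the following property. If $\alpha,\beta,z$ are integers with $1\le|\alpha|,|\beta|\le3$, then $\alpha x+\beta y=z$ has at most two solutions with $x,y\in Q$ and $x\ne y$.
\end{lemma}

\begin{proof}[\bf Proof]
For $i\in[p]$, let $r_i\in\{0,\dots,p-1\}$ be the residue of $i^2$ modulo $p$, and let $Q$ consist of the numbers $q_i=12pi+r_i$. Suppose that $\alpha q_i+\beta q_j=z$ and $i\ne j$. Since $|\alpha r_i+\beta r_j|<6p$, the number $z$ determines both $\alpha i+\beta j$ and the residue of $\alpha i^2+\beta j^2$ modulo $p$.

If $\alpha+\beta=0$, then the residues of $i-j\not\equiv0$ and $i^2-j^2$ are determined, and hence so are $i$ and $j$. In particular, $Q$ is a Sidon set. If $\alpha+\beta\ne0$, then $\alpha+\beta\not\equiv0\pmod p$, and the identity
\[
(\alpha+\beta)(\alpha i^2+\beta j^2)-(\alpha i+\beta j)^2=\alpha\beta(i-j)^2
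\]
leaves at most two residues for $i-j$. Each of them, together with $\alpha i+\beta j$, determines $i$ and $j$.
\end{proof}

The next statement is a version of~\cite[Lemma~2.2]{Yang} that allows events depending on many variables.

\begin{lemma}\label{lem:lll}
Let $(\xi_v)_{v\in B}$ be finitely many independent random variables, and let $\mathcal E$ be a finite family of events, each $E\in\mathcal E$ being determined by the variables indexed by a nonempty set $I_E\subseteq B$. If
\begin{equation}\label{eq:lll}
\sum_{E:\,v\in I_E}2^{|I_E|}\,\PP(E)\le\frac12\qquad\text{for every }v\in B,
\end{equation}
then with positive probability no event of $\mathcal E$ occurs.
\end{lemma}

\begin{proof}[\bf Proof]
Put $x_E=2^{|I_E|}\PP(E)\le1/2$. For every $E$ we have
\[
x_E\prod_{E':\,I_{E'}\cap I_E\ne\varnothing}(1-x_{E'})
\ge x_E\prod_{v\in I_E}\Bigl(1-\sum_{E':\,v\in I_{E'}}x_{E'}\Bigr)
\ge 2^{-|I_E|}x_E=\PP(E).
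\]
This implies the hypothesis of the general local lemma~\cite[Lemma~5.1.1]{AS}.
\end{proof}

The \emph{scope} of an affine form is the set of indices of its variables with nonzero coefficient. The following lemma is an analogue of the Johansson--Molloy theorem on triangle-free graphs~\cite{Molloy}. Its proof adapts the arguments of Hurley and Pirot~\cite{HP} and Martinsson~\cite{Martinsson}, which use the counting method of Rosenfeld~\cite{Rosenfeld}.

\begin{lemma}\label{lem:forms}
Let $w$ be a sufficiently large integer. Consider a finite family of real affine forms in variables $(y_v)_{v\in B}$, each with a scope of size at least two. Suppose that
\begin{enumerate}[label=(\alph*)]
\item the scopes of any two forms share at most one element;
\item there are no three forms whose scopes meet pairwise in three distinct elements;
\item every $v\in B$ lies in at most $(w\log w)/10$ scopes.
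\end{enumerate}
Then there is $y\in[w]^B$ at which none of the forms vanishes.
\end{lemma}

\begin{proof}[\bf Proof]
For $U\subseteq B$, let $\calC(U)$ be the set of $y\in[w]^U$ at which no form with scope contained in $U$ vanishes. We prove by induction on $|U|$ that
\begin{equation}\label{eq:ratio}
|\calC(U)|\ge\sqrt w\,|\calC(U\setminus\{v\})|\qquad\text{for every }v\in U.
\end{equation}
As $|\calC(\varnothing)|=1$, this gives the lemma.

Write $U'=U\setminus\{v\}$. By induction $\calC(U')$ is nonempty; choose $y$ uniformly from it. The ratio $|\calC(U)|/|\calC(U')|$ is the expected number of values of $y_v$ that extend $y$ to an element of $\calC(U)$.

Let $F_1,\dots,F_r$ be the forms whose scopes contain $v$ and lie in $U$. Select $t_i\ne v$ in the scope of $F_i$, and put $T=\{t_1,\dots,t_r\}$. By (a) the $t_i$ are distinct, and by (a) and (b) no scope contains two of them. Let $L_i$ be the set of values that can replace $y_{t_i}$ without taking $y$ out of $\calC(U')$. Then $L_i$ depends only on $y|_{U'\setminus T}$. Conditional on this restriction, the variables $y_{t_i}$ are independent and uniform on the sets $L_i$.

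Call $i$ \emph{frozen} if $|L_i|=1$. An element of $\calC(U')$ in which $i$ is frozen is determined by its restriction to $U'\setminus\{t_i\}$. By induction,
\[
\PP(i\text{ is frozen})\le\frac{|\calC(U'\setminus\{t_i\})|}{|\calC(U')|}\le\frac1{\sqrt w}.
\]
Since $r/\sqrt w\le w/4$, Markov's inequality shows that, with probability at least $1/2$, at most $w/2$ indices are frozen. Fix a restriction $y|_{U'\setminus T}$ with this property.

Say that $F_i$ \emph{blocks} $j\in[w]$ if it vanishes when $y_v=j$. Each form blocks at most one value. Thus the set $J$ of values blocked by no form with a frozen index is now fixed, and $|J|\ge w/2$. For an index $i$ that is not frozen, let $p_{ij}$ be the conditional probability that $F_i$ blocks $j$. At most one value of $y_{t_i}$ causes this, so $p_{ij}\le1/2$; also $\sum_jp_{ij}\le1$. By convexity and the inequality $1-x\ge4^{-x}$ for $0\le x\le1/2$, the conditional expected number of unblocked values is
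\[
\sum_{j\in J}\ \prod_{i\text{ not frozen}}(1-p_{ij})
\ge|J|\,4^{-r/|J|}\ge\frac w2\,16^{-r/w}\ge\frac{w^{2/3}}2,
\]
where the last step uses (c). Hence $|\calC(U)|/|\calC(U')|\ge w^{2/3}/4\ge\sqrt w$, which is~\eqref{eq:ratio}.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. Isolated vertices can be given the smallest unused labels at the end. It is therefore enough to label a graph $G$ with $m$ edges and no isolated vertices by integers of size $O(m^{4/3}/(\log m)^{2/3})$. Such a graph has at most $2m$ vertices. For bounded $m$ a Sidon set of bounded size suffices, so we assume that $m$ is large. All implicit constants below are absolute, and $o(1)$ refers to $m\to\infty$.

Set
\[
d=(m\log m)^{1/3},\qquad
N=\left\lceil\frac{10^8m^{4/3}}{(\log m)^{2/3}}\right\rceil,\qquad
w=\lfloor m^{1/100}\rfloor,\qquad
\rho=\frac{5w}{N}.
\]
Observe that
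\begin{equation}\label{eq:par}
\Bigl(\frac md\Bigr)^2=\frac{dm}{\log m}\le\frac N{10^8}
\qquad\text{and}\qquad
\rho=m^{-4/3+1/100+o(1)}.
\end{equation}
Let $A$ be the set of vertices of degree greater than $d$, so that $|A|\le2m/d$. Choose a prime $p$ with $3m/d\le p\le6m/d$, and let $Q$ be given by Lemma~\ref{lem:sidon}. By~\eqref{eq:par}, $Q\subseteq[N]$.

A \emph{conflict} is an ordering $c=(u_1,u_2,u_3,u_4)$ of the four ends, counted with multiplicity, of two distinct edges, such that $\{u_1,u_2\}\cap\{u_3,u_4\}=\varnothing$. The multisets $\{u_1,u_2\}$ and $\{u_3,u_4\}$ are its \emph{sides}. For a function $f$ on these vertices, write
\[
f[c]=f(u_1)+f(u_2)-f(u_3)-f(u_4).
\]
If two edges have the same sum or the same difference under a labelling $\lambda$, then their ends can be ordered so that $\lambda(u_1)+\lambda(u_2)=\lambda(u_3)+\lambda(u_4)$. No vertex occurs on both sides, since otherwise injectivity would force the two edges to coincide. So it suffices to find a labelling with $\lambda[c]\ne0$ for every conflict $c$.

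Each pair of edges gives at most $24$ conflicts. Two distinct vertices outside $A$ are covered by at most $m+d^2\le2m$ pairs of edges. Hence:
\begin{enumerate}[label=(C\arabic*)]
\item there are at most $12m^2$ conflicts;
\item a vertex outside $A$ lies in at most $24dm$ conflicts;
\item two distinct vertices outside $A$ lie together in at most $48m$ conflicts.
\end{enumerate}

A \emph{link from $u$ to $v$} is a conflict $(u,a,v,b)$ with $u,v\notin A$ and $a,b\in A$. Its four vertices are distinct, and its \emph{reverse} $(v,b,u,a)$ is also a link. Its \emph{offset} is the formal difference $a-b$ in the free abelian group generated by $A$.

For $\ell\in\{2,3\}$ and distinct vertices $v_1,\dots,v_\ell$, an \emph{$\ell$-circuit through $v_1,\dots,v_\ell$} is a sequence of links from $v_i$ to $v_{i+1}$, $1\le i\le\ell$, where $v_{\ell+1}=v_1$. Its offset $\sigma$ is the sum of the offsets of its links, and it is \emph{trivial} if $\sigma=0$. Given an injection $\phi:A\to Q$, extended linearly to offsets, a circuit is \emph{resonant} if it is nontrivial and $|\phi(\sigma)|\le6w$. For $v\notin A$, let $R_\ell(v)$ count the resonant $\ell$-circuits through $v$, and put
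\[
W(v)=\rho R_2(v)+\rho^2R_3(v).
\]

\begin{lemma}\label{lem:core}
There are a set $X\subseteq V(G)\setminus A$ and an injection $\phi:A\cup X\to Q$ such that
\begin{enumerate}[label=(\alph*)]
\item $|X|\le m^{1/2}$;
\item $W(v)\le m^{-1/10}$ for every $v\notin A\cup X$;
\item for every $v\notin A$, there are $O(dm^2)$ trivial $3$-circuits through $v$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Choose an injection $\phi:A\to Q$ uniformly at random. The offset $\sigma$ of a nontrivial circuit has at most six nonzero coefficients, each of absolute value at most three. They sum to zero, so there are two vertices $a,b$ with nonzero coefficients. Condition on the values of $\phi$ at the other vertices in the support of $\sigma$. The pair $(\phi(a),\phi(b))$ is then uniform on at least $(p-4)(p-5)$ pairs. By Lemma~\ref{lem:sidon}, at most $2(12w+1)$ of these give $|\phi(\sigma)|\le6w$. Thus the circuit is resonant with probability $O(w/p^2)$.

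By (C1)--(C3), the number of $2$-circuits is $O(m^3)$ and the number of $3$-circuits is $O(dm^4)$. Therefore
\[
\mathbb E\sum_{v\notin A}W(v)
=O\left(\frac w{p^2}\bigl(m^3\rho+dm^4\rho^2\bigr)\right)
\le m^{1/3+3/100+o(1)}\le m^{2/5}.
\]
Fix $\phi$ for which the sum is at most $m^{2/5}$, and let $X=\{v\notin A:W(v)>m^{-1/10}\}$. Then (a) and (b) hold. As $|A|+|X|\le2m/d+m^{1/2}\le p$, we can extend $\phi$ to an injection $A\cup X\to Q$. This does not change $W$.

For (c), consider a trivial $3$-circuit. After a cyclic shift its links are
\[
(v,a_1,u,b_1),\qquad(u,a_2,t,b_2),\qquad(t,a_3,v,b_3).
\]
The three arcs $b_i\to a_i$ form a loopless digraph in which every vertex has equal indegree and outdegree, so they form a directed triangle. Thus the circuit contains exactly three vertices of $A$, namely $a_2$, $b_2$ and a vertex $z$ belonging to both the first and the third link. The six vertices determine the circuit up to $O(1)$ possibilities.

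If $z$ is adjacent in $G$ to one of $v,u,t$, there are at most $12m^2$ choices for the second link and then at most $3d$ choices for $z$. Otherwise, since each link consists of the ends of two edges, both $vu$ and $vt$ are edges, and $z$ is adjacent to $a_2$ and $b_2$. There are then at most $d^2$ choices for $(u,t)$, at most $2m$ for $(z,a_2)$, and at most $2m/d$ for $b_2$. Both counts are $O(dm^2)$.
\end{proof}

It remains to label the vertices outside $A\cup X$, first approximately and then exactly.

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Take $X$ and $\phi$ from Lemma~\ref{lem:core}, and let $B=V(G)\setminus(A\cup X)$. Put $\psi=\phi$ on $A$ and $\psi=30N+\phi$ on $X$. For $v\in B$, choose $\psi(v)$ independently and uniformly from $\{10N+1,\dots,11N\}$. The final labelling will be
\[
\lambda=\psi+y,\qquad\text{where }y=0\text{ on }A\cup X\text{ and }y_v\in[w]\text{ for }v\in B.
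\]
Its values lie in $[31N]$.

Give the vertices of $A$, $B$ and $X$ heights $0$, $10N$ and $30N$, respectively. Each value of $\lambda$ exceeds the corresponding height by at least $1$ and at most $2N$, while the sums of different unordered pairs of heights differ by at least $10N$. Hence $\lambda[c]=0$ is possible only if $c$ is \emph{balanced}, meaning that its sides have the same multiset of heights. If a balanced conflict avoids $B$, then $\lambda[c]=\phi[c]\ne0$, because $Q$ is a Sidon set.

Call a balanced conflict meeting $B$ \emph{exceptional} if it has a repeated vertex or meets $X$, and \emph{ordinary} otherwise. Each $v\in B$ lies in $O(d^2+d^2|X|)$ exceptional conflicts. Indeed, those with a repeated vertex come from two adjacent edges of $G[B]$. In the others each side has one vertex of $B$ and one of $X$, so one of the two edges contains $v$ and the other meets $X$.

An ordinary conflict either has four distinct vertices in $B$ or, after reordering within its sides, is a link. Conflicts with the same unordered pair of sides impose the same constraint. Let $\calO$ contain one ordinary conflict for each such pair of sides, written as a link whenever it meets $A$. For $c\in\calO$, let $I_c$ be the set of its vertices in $B$.

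Say that a conflict $c$ is \emph{active} if $|\psi[c]|\le2w$. An inactive conflict satisfies $\lambda[c]\ne0$ for every choice of $y$. If $c$ contains $v\in B$, then, conditional on all values of $\psi$ other than $\psi(v)$, it is active with probability at most $(4w+1)/N\le\rho$. Consequently, if each of $c_1,\dots,c_j$ contains a vertex of $B$ lying in none of its predecessors, then
\begin{equation}\label{eq:fresh}
\PP(c_1,\dots,c_j\text{ are all active})\le\rho^j.
\end{equation}

We apply Lemma~\ref{lem:lll} to the variables $\psi(v)$, $v\in B$, and four types of events. In each case, the index set of an event consists of the vertices of $B$ involved in it. Fix $v\in B$. We show that each type contributes $o(1)$ to the sum in~\eqref{eq:lll}. For the first three types the factor $2^{|I_E|}$ is bounded.

\medskip\noindent\textbf{Type 1.} \emph{Two distinct vertices $u,u'\in B$ satisfy $|\psi(u)-\psi(u')|\le w$, or an exceptional conflict is active.}

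We take one event for each pair and for each exceptional conflict. Each has probability at most $\rho$. By Lemma~\ref{lem:core}(a), the contribution is
\[
O\bigl((m+d^2+d^2|X|)\rho\bigr)\le m^{-1/6+1/100+o(1)}=o(1).
\]

\medskip\noindent\textbf{Type 2.} \emph{Two distinct conflicts $c,c'\in\calO$ with $|I_c\cap I_{c'}|\ge2$ are both active.}

By (C2) and (C3), $O(dm^2)$ such pairs involve $v$. If $I_c\ne I_{c'}$, the probability is at most $\rho^2$ by~\eqref{eq:fresh}.

Suppose that $I_c=I_{c'}$ has four elements. We can name them so that $c$ has sides $\{u_1,u_2\},\{u_3,u_4\}$ and $c'$ has sides $\{u_1,u_3\},\{u_2,u_4\}$. If both are active, then adding and subtracting the two forms gives $|\psi(u_1)-\psi(u_4)|\le2w$ and $|\psi(u_2)-\psi(u_3)|\le2w$. The probability is again at most $\rho^2$.

Finally, suppose that $I_c=I_{c'}$ has two elements. After reversing one link if necessary, $c$ and $c'$ form a $2$-circuit through $v$. It is nontrivial because $c$ and $c'$ have different pairs of sides. Its offset satisfies $\phi(\sigma)=\psi[c]+\psi[c']$, so the event is impossible unless the circuit is resonant. In that case its probability is at most $\rho$. By Lemma~\ref{lem:core}(b), the total contribution is
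\[
O\bigl(dm^2\rho^2+W(v)\bigr)\le m^{-1/3+2/100+o(1)}+O(m^{-1/10})=o(1).
\]

\medskip\noindent\textbf{Type 3.} \emph{Three conflicts of $\calO$, whose sets $I_c$ have three distinct singletons as their pairwise intersections, are all active.}

By (C2) and (C3), $O(dm\cdot dm\cdot m)$ such triples involve $v$. If one of the sets $I_c$ has four elements, then it contains a vertex in neither of the other two. Listing that conflict last, we see from~\eqref{eq:fresh} that the probability is at most $\rho^3$.

Otherwise the three conflicts, suitably ordered and reversed, form a $3$-circuit through $v$. Their three values $\psi[c]$ sum to $\phi(\sigma)$, so the event is impossible unless the circuit is trivial or resonant. Its probability is at most $\rho^2$, by~\eqref{eq:fresh} applied to two of the links. By Lemma~\ref{lem:core}(b) and (c), the total contribution is
\[
O\bigl(d^2m^3\rho^3+dm^2\rho^2+W(v)\bigr)\le m^{-1/3+3/100+o(1)}+O(m^{-1/10})=o(1).
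\]

\medskip\noindent\textbf{Type 4.} \emph{A set of $k=\lfloor(w\log w)/10\rfloor$ conflicts of $\calO$, whose sets $I_c$ share one vertex and are otherwise pairwise disjoint, are all active.}

Each such event involves at most $4k$ variables and has probability at most $\rho^k$, by~\eqref{eq:fresh}. By (C2), there are at most $2m(24dm)^k/k!$ of them in all. For large $m$ we have $k\ge(w\log m)/1001$, while~\eqref{eq:par} gives $dm\rho\le5\cdot10^{-8}w\log m$. The contribution is therefore at most
\[
2m\left(\frac{16e\cdot24\,dm\rho}{k}\right)^k\le2m\cdot2^{-k}=o(1).
\]

\medskip
By Lemma~\ref{lem:lll}, we can fix $\psi$ so that none of these events occurs. For each active $c\in\calO$, consider the affine form $\psi[c]+y[c]$ in the variables $(y_v)_{v\in B}$. Its scope is $I_c$. The absence of events of Types 2, 3 and 4 gives, in turn, conditions (a), (b) and (c) of Lemma~\ref{lem:forms}. Choose $y\in[w]^B$ at which none of these forms vanishes.

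Now $\lambda[c]\ne0$ for every ordinary conflict. Since no event of Type~1 occurs, the same holds for every exceptional conflict, and $\lambda$ is injective on $B$. It is also injective on $A$ and on $X$, and the three sets receive labels from disjoint intervals. Thus $\lambda$ is a labelling with distinct edge sums and distinct edge differences, and its largest value is at most $31N=O(m^{4/3}/(\log m)^{2/3})$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

As in~\cite{BP}, the lower bound comes from a random graph on a suitable number of the vertices.

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Every graph with $n$ vertices needs at least $n$ labels, so we may assume that $m$ is large. Let
\[
r=\min\left\{n,\ \left\lfloor\frac{m^{2/3}}{3(\log m)^{1/3}}\right\rfloor\right\},\qquad
M=\left\lfloor\frac{r^2}{20}\right\rfloor,\qquad
\theta=4\sqrt{\frac{\log r}{r}}.
\]
Since $n\ge\sqrt{2m}$, the number $r$ is also large. Let $H$ be the random graph on $[r]$ whose edges appear independently with probability $\theta$.

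Fix an injection $[r]\to[M]$, and group the pairs of vertices according to their sums. There are at most $2M$ groups, so we can form at least
\[
\frac12\left(\binom r2-2M\right)\ge\frac{r^2}6
\]
disjoint couples, each consisting of two pairs from the same group. If the edge sums of $H$ are distinct, then no couple consists of two edges. This has probability at most $\exp(-\theta^2r^2/6)=r^{-8r/3}$. The same estimate holds for differences. Hence
\[
\PP\bigl(\min\{D(H),S(H)\}\le M\bigr)\le2M^rr^{-8r/3}=o(1).
\]
By Markov's inequality, with probability at least $1/2$ the graph $H$ has at most $\theta r^2=4\sqrt{r^3\log r}\le m$ edges. Fix $H$ with at most $m$ edges and $D(H),S(H)>M$, and add vertices and edges to obtain a graph $G_*$ with $n$ vertices and $m$ edges. Neither parameter decreases, so both are at least $\max\{n,r^2/20\}$, which has the required order.
\end{proof}

The two theorems solve Problem~\ref{prob} and locate both ends of the intermediate range.

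\begin{corollary}\label{cor:final}
For all $2\le m\le\binom n2$, both $D(n,m)$ and $S(n,m)$ are
\[
\Theta\left(\min\left\{n^2,\ n+\frac{m^{4/3}}{(\log m)^{2/3}}\right\}\right).
\]
In particular, as $n\to\infty$, each function has order $n^2$ if and only if $m=\Omega(n^{3/2}\sqrt{\log n})$. For each function, the largest $m$ at which it equals $n$ is $\Theta(n^{3/4}\sqrt{\log n})$.
\end{corollary}

\begin{proof}[\bf Proof]
Labelling all vertices from a Sidon set gives the bound $O(n^2)$, by Lemma~\ref{lem:sidon}. Together with Theorems~\ref{thm:upper} and~\ref{thm:lower}, this proves the first two assertions. For the last one, Theorem~\ref{thm:upper} shows that both functions equal $n$ when $Cm^{4/3}/(\log m)^{2/3}\le n$. Theorem~\ref{thm:lower} shows that, for large $n$, both exceed $n$ once $m^{4/3}/(\log m)^{2/3}$ is a sufficiently large multiple of $n$.
\end{proof}

\end{document}
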